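# A short proof of the Baum–Connes conjecture for actions of finite dynamical complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guentner, Willett and Yu proved that a countable group satisfies the Baum–Connes conjecture with coefficients in $C(X)$ whenever its action on the compact space $X$ has finite dynamical complexity. We give a short proof. The inductive step is one computation with a $2\times2$ matrix, and the base case is a finite stratification. We use no controlled $K$-theory, localization algebras, almost invariant partitions of unity, or amenability.

## 1. Introduction

Let a countable discrete group $\Gamma$, with a proper length function $|\cdot|$, act on a compact Hausdorff space $X$. The groupoid $\Gamma\ltimes X$ is the space $\Gamma\times X$, where $(g,x)$ is an arrow with source $x$ and range $gx$.

**Definition** [GWY, Definition 3.14]. An open subgroupoid $G\subseteq\Gamma\ltimes X$ *decomposes* over a set $\mathcal C$ of open subgroupoids if, for every $r\ge0$, there is an open cover $G^{(0)}=U_0\cup U_1$ such that for $i=0,1$ the subgroupoid $G_i$ generated by
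$$\{(g,x)\in G: x\in U_i,\ |g|\le r\}$$
belongs to $\mathcal C$. The action has *finite dynamical complexity* if $\Gamma\ltimes X$ lies in the smallest set $\mathcal D$ that contains all relatively compact open subgroupoids and all open subgroupoids that decompose over $\mathcal D$.

**Theorem 1.** *If the action has finite dynamical complexity, then the Baum–Connes assembly map*
$$\mu:K_*^{\mathrm{top}}(\Gamma;C(X))\longrightarrow K_*(C(X)\rtimes_r\Gamma)$$
*is an isomorphism.*

For second countable $X$, the map $\mu$ is that of [BCH], and this is the main theorem of Guentner, Willett and Yu [GWY, Theorem 1.1]. For general $X$, we take $\mu$ to be the direct limit of the assembly maps of the separable unital invariant subalgebras of $C(X)$. This covers their non-metrizable version too; see the final remark.

### Earlier proofs

- Actions of finite dynamical complexity are amenable [GWY, Appendix A]. So the theorem follows from Tu's theorem [T], which rests on the infinite-dimensional analysis of Higson and Kasparov [HK].
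- The direct proof in [GWY] builds obstruction algebras from localization algebras of Rips complexes. Its base case is a homotopy invariance argument using Eilenberg swindles. Its inductive step is a controlled Mayer–Vietoris argument. A Paschke duality argument then identifies its assembly map with the usual one.
- Oyono-Oyono [O] streamlined the decomposition method by working with crossed products of coefficient algebras by subgroupoids, as we do. He uses controlled $K$-theory and, for the Baum–Connes applications, a $\gamma$-element.
- The simplest route we know is Willett's. He proves a vanishing theorem for $C^*$-algebras with an *approximate ideal structure* [W, Theorem 1.2], and notes that it allows one to reprove the theorem without controlled $K$-theory. One must turn each decomposition into an almost central cut-off function, and then use that function to construct approximate lifts and boundary classes [W, §§2–3 and Appendix B]. This replaces the inductive step; an obstruction algebra and a base case are still needed.

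### What is new

The contribution is the proof, which simplifies each of the three steps.

1. **Inductive step (§4).** We show that the cut-off functions need not be almost central. An arbitrary Urysohn function works, because the required algebraic relations hold exactly, for reasons of support. We approximate one unitary to the fixed accuracy $1/10$ and apply the definition of decomposition once.
2. **Base case (§3).** The algebra of a relatively compact subgroupoid is built, by finitely many extensions, from matrix algebras over crossed products by finite groups. With our coefficients these have zero $K$-theory, so no homotopy argument is needed.
3. **Obstruction algebra (§5).** Meyer and Nest [MN] showed that the failure of assembly is measured by a single coefficient algebra. We give an explicit one, an infinite tensor product of Toeplitz algebras.

Sections 2–4 use only basic $K$-theory. Section 5 also quotes four standard properties of the assembly map that hold for every countable group. No result of [GWY], [O], [T] or [W] enters the proof of Theorem 1.

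## 2. A vanishing theorem

A $\Gamma$-algebra is a $C^*$-algebra with an action of $\Gamma$. Tensor products are minimal and carry the diagonal action. We write $A^+$ for $A$ with a new unit adjoined.

Call a $\Gamma$-algebra $N$ **null** if
$$K_*((D\otimes N)\rtimes F)=0$$
for every finite subgroup $F\le\Gamma$ and every $F$-algebra $D$. If $N$ is null, so are $M_n(N)$ and $C_0(\mathbb R)\otimes N$.

**Theorem 2.** *If the action has finite dynamical complexity and $N$ is null, then $K_*(C(X,N)\rtimes_r\Gamma)=0$.*

Let $\alpha$ be the action on $N$, and let $\lambda_g$ be the canonical unitary multipliers of $C(X,N)\rtimes_r\Gamma$. Identify $f\in C_c(\Gamma\times X,N)$ with $\sum_g\lambda_gf(g,\cdot)$. Then
$$(ff')(k,x)=\sum_g\alpha_{g^{-1}}\big(f(kg^{-1},gx)\big)f'(g,x),\qquad f^*(g^{-1},gx)=\alpha_g(f(g,x))^*,\tag{1}$$
and
$$\|f\|_\infty\le\|f\|\le\sum_g\|f(g,\cdot)\|_\infty.\tag{2}$$
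In particular, $\operatorname{supp}(ff')\subseteq\operatorname{supp}(f)\operatorname{supp}(f')$ and $\operatorname{supp}(f^*)=\operatorname{supp}(f)^{-1}$. So for each open subgroupoid $H$ we have a $C^*$-subalgebra
$$A(H)=\overline{C_c(H,N)}\subseteq C(X,N)\rtimes_r\Gamma.$$
Functions $\phi,\psi\in C(X)$ act on it as multipliers, by $(\phi f\psi)(g,x)=\phi(gx)f(g,x)\psi(x)$.

Call an open subgroupoid $G$ **acyclic** if $K_*(A(H))=0$ for every open subgroupoid $H\subseteq G$ and every null $N$. Propositions 3 and 5 below show that every member of $\mathcal D$ is acyclic. Taking $H=G=\Gamma\ltimes X$ then gives Theorem 2.

## 3. The base case

We stratify by the size of the source fibres. The same stratification is used in [GWY, Appendix A] to prove amenability.

**Proposition 3.** *Relatively compact open subgroupoids are acyclic.*

*Proof.* Let $N$ be null, and let $H$ be an open subgroupoid contained in $T\times X$ with $T\subseteq\Gamma$ finite. We must show that $K_*(A(H))=0$. By (2), $A(H)$ is $C_0(H,N)$ with the operations (1).

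For $x\in H^{(0)}$ put $S(x)=\{g:(g,x)\in H\}$. Then $1\in S(x)\subseteq T$, and since $H$ is a groupoid,
$$S(gx)=S(x)g^{-1}\qquad\text{for } g\in S(x).\tag{3}$$
Since $H$ is open, each set $\{x:S(x)\supseteq S\}$ is open. Hence $W_n=\{x:|S(x)|\ge n\}$ is open, and it is $H$-invariant by (3).

Write $H|Y$ for the set of arrows of $H$ with source in $Y$. The ideals $C_0(H|W_n,N)$ decrease from $A(H)$ to $0$ in finitely many steps. Restriction of functions identifies the successive quotients with the algebras $C_0(H|Y_n,N)$, where $Y_n=W_n\setminus W_{n+1}$. By the six-term sequence, it suffices to show that these have zero $K$-theory.

The finitely many sets $Y_S=\{x:S(x)=S\}$ with $|S|=n$ partition $Y_n$. They are open in $Y_n$, hence also closed in it. Fix $S$ with $Y_S\neq\emptyset$. Applying (3) to $t$ and to $t^{-1}$ gives
$$tY_S=Y_{St^{-1}}\qquad\text{for } t\in S.$$
The group $F=\{g:Sg=S\}$ is contained in $S$, so it is finite and preserves $Y_S$. Write $S=t_1F\sqcup\dots\sqcup t_mF$. The sets $St_i^{-1}$ are distinct, so the sets $t_iY_S$ are disjoint. Their union $Z$ is the $H$-saturation of $Y_S$.

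As $S$ varies, the distinct sets $Z$ form a finite clopen invariant partition of $Y_n$. Thus $C_0(H|Y_n,N)$ is the direct sum of the algebras $C_0(H|Z,N)$.

By (3), the arrows of $H|Z$ are listed without repetition by
$$(t_igt_j^{-1},\,t_jx),\qquad 1\le i,j\le m,\quad g\in F,\quad x\in Y_S.$$
We therefore have a $*$-isomorphism
$$M_m\big(C_0(Y_S,N)\rtimes F\big)\longrightarrow C_0(H|Z,N),\qquad e_{ij}\otimes\lambda_gb\longmapsto\lambda_{t_i}\lambda_g\,b\,\lambda_{t_j}^*.$$
The expression on the right denotes the function with value $\alpha_{t_j}(b(x))$ at $(t_igt_j^{-1},t_jx)$ for $x\in Y_S$, and value $0$ elsewhere. The algebra on the left has zero $K$-theory because $N$ is null. ∎

## 4. The inductive step

The proof of the next lemma follows the usual argument for exactness of the Mayer–Vietoris sequence; compare [W, §2], which builds on [OY]. What matters is that its hypotheses can be met exactly, with no commutator estimates.

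**Lemma 4.** *Let $A_0$, $A_1$ and $E\subseteq A_0\cap A_1$ be $C^*$-subalgebras of a $C^*$-algebra $A$, and suppose that $A_0$, $A_1$ and $E$ have zero $K$-theory. Let $u\in M_2(A^+)$ be unitary. Suppose that $v=(v_{ij})_{i,j\in\{0,1\}}\in M_2(A^+)$ satisfies $\|u-v\|\le 1/10$ and*
$$v_{jj}\in A_j^+,\qquad v_{ij}\in E,\qquad v_{ij}v_{jj}^*\in E\qquad(i\ne j).$$
*Then $[u]=0$ in $K_1(A)$.*

*Proof.* Put $\varepsilon=1/10$ and $p=\operatorname{diag}(1,0)$. By hypothesis,
$$vp\text{ has entries in }A_0^+,\qquad v(1-p)\text{ has entries in }A_1^+,\tag{4}$$
and
$$[v,p]v^*=\begin{pmatrix}-v_{01}v_{01}^*&-v_{01}v_{11}^*\\ v_{10}v_{00}^*&v_{10}v_{10}^*\end{pmatrix}\in M_2(E).$$

Let $h=p+\operatorname{Re}([v,p]v^*)$. We have $upu^*=p+[u,p]u^*$, and $\|[y,p]\|\le\|y\|$ for every matrix $y$. Hence
$$\|h-upu^*\|\le\varepsilon(1+\varepsilon)+\varepsilon\le3\varepsilon.$$
So the spectrum of $h$ lies within $3\varepsilon$ of $\{0,1\}$. The projection $q=\chi_{(1/2,\infty)}(h)$ therefore lies in $p+M_2(E)$ and satisfies
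$$\|q-upu^*\|\le6\varepsilon.\tag{5}$$

Since $[q]-[p]\in K_0(E)=0$, the projections $q\oplus1_k\oplus0_k$ and $p\oplus1_k\oplus0_k$ are unitarily equivalent over $E^+$ for some $k$. Replace $q,p$ by these projections, and replace $u,v$ by $u\oplus1_{2k}$, $v\oplus1_{2k}$. This preserves (4), (5) and $\|u-v\|\le\varepsilon$. We now have a unitary matrix $w$ over $E^+$ with $wqw^*=p$, and so
$$\|[wu,p]\|=\|wupu^*w^*-p\|\le6\varepsilon.$$

The map $\Delta(y)=pyp+(1-p)y(1-p)$ is contractive and satisfies $\|y-\Delta(y)\|=\|[y,p]\|$. Thus $d=\Delta(wv)$ satisfies
$$\|d-wu\|\le\varepsilon+6\varepsilon<1.$$
So $d$ is invertible, and $[d]=[w]+[u]$ in $K_1(A)$.

By (4), the two diagonal blocks $pwvp$ and $(1-p)wv(1-p)$ of $d$ are matrices over $A_0^+$ and $A_1^+$ respectively. They are invertible over these algebras, since unital $C^*$-subalgebras are closed under inverses. As $K_1(A_0)=K_1(A_1)=0$, we get $[d]=0$. Also $[w]=0$, since $K_1(E)=0$. Hence $[u]=0$. ∎

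**Proposition 5.** *If $G$ decomposes over the acyclic open subgroupoids, then $G$ is acyclic.*

*Proof.* Let $H\subseteq G$ be an open subgroupoid and let $N$ be null. We may replace $N$ by its suspension and by matrix algebras, which has the same effect on $A(H)$. So it suffices to show that $[1+b]=0$ in $K_1(A(H))$ whenever $b\in A(H)$ and $1+b$ is unitary.

Choose $a\in C_c(H,N)$ with $\|a-b\|\le1/10$. Let $P=\operatorname{supp}a$ and
$$R=P\cup P^{-1}\cup PP^{-1}.$$
This is a compact symmetric subset of $H$. Choose $r$ with $|g|\le r$ for all $(g,x)\in R$. Decomposing $G$ at this scale gives open sets $U_0,U_1$ and acyclic subgroupoids $G_0,G_1$. Put $H_i=H\cap G_i$. Then:

- $A(H_0)$, $A(H_1)$ and $A(H_0\cap H_1)$ have zero $K$-theory;
- every arrow of $R$ with source or range in $U_i$ belongs to $H_i$.

Let $L\subseteq U_0\cup U_1$ be the compact set of endpoints of arrows of $R$. The closed sets $L\setminus U_0$ and $L\setminus U_1$ are disjoint. By Urysohn's lemma, there is a continuous $\theta:X\to[0,\pi/2]$ equal to $\pi/2$ near the first and to $0$ near the second. Put $\phi_0=\cos\theta$ and $\phi_1=\sin\theta$. Then $L\cap\operatorname{supp}\phi_i\subseteq U_i$, and therefore
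$$\phi_if\phi_j\in A(H_i\cap H_j)\quad\text{for all }f\in C_c(H,N)\text{ supported in }R.\tag{6}$$

Since $\phi_0^2+\phi_1^2=1$, the map
$$\iota:A(H)\to M_2(A(H)),\qquad\iota(f)=\begin{pmatrix}\phi_0f\phi_0&\phi_0f\phi_1\\ \phi_1f\phi_0&\phi_1f\phi_1\end{pmatrix}$$
is a $*$-homomorphism. Replacing $\theta$ by $t\theta$, for $0\le t\le1$, gives a homotopy from the corner embedding to $\iota$. So $u=1+\iota(b)$ is a unitary with $[u]=[1+b]$.

The matrix $v=1+\iota(a)$ is within $1/10$ of $u$. For $i\neq j$ we have
$$v_{jj}=1+\phi_ja\phi_j,\qquad v_{ij}=\phi_ia\phi_j,\qquad v_{ij}v_{jj}^*=\phi_i\,(a+a\phi_j^2a^*)\,\phi_j.$$
Both $a$ and $a\phi_j^2a^*$ are supported in $R$. By (6), Lemma 4 applies with $A_j=A(H_j)$ and $E=A(H_0\cap H_1)$. Hence $[1+b]=0$. ∎

This completes the proof of Theorem 2.

## 5. From vanishing to assembly

For a separable $\Gamma$-algebra $B$, write $\mathrm{BC}(B)$ for the statement that the assembly map $K_*^{\mathrm{top}}(\Gamma;B)\to K_*(B\rtimes_r\Gamma)$ is an isomorphism.

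**Proposition 6.** *Every countable group $\Gamma$ has a separable null $\Gamma$-algebra $N$ such that, for every separable $\Gamma$-algebra $D$,*
$$\mathrm{BC}(D)\iff K_*((D\otimes N)\rtimes_r\Gamma)=0.$$

This statement is due to Meyer and Nest: one may take the cone of their Dirac morphism [MN, Proposition 4.6 and Theorem 5.2]. A reader content to quote it can pass to the proof of Theorem 1 below.

We give a direct construction, which we have not seen elsewhere and which avoids triangulated categories. Its bookkeeping by finite subsets is similar to that used for Bernoulli shifts in [CEKN]. We use the following standard facts about separable $\Gamma$-algebras.

**(F1)** $\mathrm{BC}$ is invariant under equivariant Morita equivalence, by naturality of assembly. It passes to the closed union of an increasing sequence of invariant ideals, by continuity [CE, §7].

**(F2)** Let $I$ be an invariant ideal of $B$ such that
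$$0\to I\rtimes_r\Gamma\to B\rtimes_r\Gamma\to(B/I)\rtimes_r\Gamma\to0$$
is exact. If $\mathrm{BC}$ holds for two of $I$, $B$, $B/I$, then it holds for the third. This is the compatibility of assembly with six-term sequences [CE, §4].

**(F3)** Suppose $B=\bigoplus_{z\in Z}B_z$ and $gB_z=B_{gz}$, where $Z$ is a countable $\Gamma$-set with finite stabilizers. Then $\mathrm{BC}(B)$ holds, and the full and reduced crossed products of $B$ agree. Indeed, $B$ is a direct sum of algebras induced from finite subgroups; see [CE, §2].

**(F4)** If $K_*(B\rtimes F)=0$ for all finite $F\le\Gamma$, then $K_*^{\mathrm{top}}(\Gamma;B)=0$. This is the going-down principle [CEO, §1].

*Proof of Proposition 6.* Let $\mathcal T_0$ be the algebra of Toeplitz operators, including the compact operators $\mathcal K$, whose continuous symbol vanishes at $1$. Bott periodicity, in Cuntz's form [C], says that $K_*(\mathcal T_0\otimes C)=0$ for every $C^*$-algebra $C$. Fix a rank-one projection $e\in\mathcal K$.

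Let $\Omega$ be the set of nonempty finite subsets of $\Gamma$, with the left translation action. Define
$$N=\bigotimes_{\omega\in\Omega}(\mathcal T_0,e).$$
This is the inductive limit of the finite tensor products under the maps that insert $e$ in each new factor. The group $\Gamma$ acts by permuting the factors.

*The algebra $N$ is null.* A finite subgroup $F$ fixes the point $F\in\Omega$. So $N\cong\mathcal T_0\otimes N'$ as an $F$-algebra, with $F$ acting trivially on $\mathcal T_0$. For any $F$-algebra $D$, the algebra
$$(D\otimes N)\rtimes F\cong\mathcal T_0\otimes\big((D\otimes N')\rtimes F\big)$$
then has zero $K$-theory.

Now let $D$ be a separable $\Gamma$-algebra and put $B=D\otimes N$. By (F4), $\mathrm{BC}(B)$ is equivalent to $K_*(B\rtimes_r\Gamma)=0$. It remains to show that $\mathrm{BC}(B)$ is equivalent to $\mathrm{BC}(D)$.

*A filtration of $B$.* For finite $\Sigma\subseteq\Omega$, let $I_\Sigma\subseteq B$ be the closed span of the elementary tensors whose factor at each $\omega\notin\Sigma$ lies in $\mathcal K$. These are ideals, and
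$$I_\Sigma I_{\Sigma'}\subseteq I_{\Sigma\cap\Sigma'},\qquad gI_\Sigma=I_{g\Sigma}.$$
The invariant ideals $J_n=\overline{\sum_{|\Sigma|\le n}I_\Sigma}$ increase, and their union is dense in $B$ because $e\in\mathcal K$.

We have $J_0=D\otimes\mathcal K(\mathcal H)$, where $\mathcal H$ is the corresponding infinite tensor product of Hilbert spaces, with its permutation representation. So $J_0$ is equivariantly Morita equivalent to $D$.

For $n\ge1$, the images in $J_n/J_{n-1}$ of the ideals $I_\Sigma$ with $|\Sigma|=n$ are mutually orthogonal and have dense span. The stabilizer of such a $\Sigma$ preserves the nonempty finite set $\bigcup\Sigma\subseteq\Gamma$, so it is finite. Hence (F3) applies to $J_n/J_{n-1}$.

*Conclusion.* Call a $\Gamma$-algebra *good* if it satisfies $\mathrm{BC}$ and its full and reduced crossed products agree. If a quotient $Q/I$ is good, then the sequence in (F2) for $I\subseteq Q$ is exact, because $(Q\rtimes_r\Gamma)/(I\rtimes_r\Gamma)$ lies between the full and reduced crossed products of $Q/I$. So by (F2) and the five lemma, good algebras are closed under extensions. By (F1) and continuity of both crossed products, they are also closed under closed increasing unions of ideals.

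Each $J_n/J_{n-1}$ is good, so $B/J_0$ is good. Now (F2) and (F1) give
$$\mathrm{BC}(B)\iff\mathrm{BC}(J_0)\iff\mathrm{BC}(D).\qquad∎$$

**Proof of Theorem 1.** Let $N$ be as in Proposition 6, and write $O(D)=K_*((D\otimes N)\rtimes_r\Gamma)$. Theorem 2 gives $O(C(X))=0$. If $X$ is second countable, Proposition 6 finishes the proof.

For general $X$, let $D$ range over the separable unital invariant subalgebras of $C(X)$. The groups $O(D)$ are countable, and their direct limit is $O(C(X))=0$. So any such subalgebra $D_0$ starts a chain $D_0\subseteq D_1\subseteq\cdots$ in which every map $O(D_k)\to O(D_{k+1})$ is zero. The closed union $D_\infty$ has $O(D_\infty)=0$, and hence satisfies $\mathrm{BC}$. Thus the assembly maps are isomorphisms on a cofinal family of subalgebras, and so their direct limit is an isomorphism. ∎

**Remark.** Theorem 2.11 of [GWY] states the result for arbitrary compact $X$ in terms of an evaluation map from localization algebras to Roe algebras. Each element of those algebras involves only a separable subalgebra of $C(X)$. Their map is therefore the direct limit of the corresponding maps for the metrizable factors of $X$. For metrizable spaces it is the usual assembly map [GWY, Appendix B], so in general it is the map $\mu$ of Theorem 1. This comparison of definitions is needed only to restate Theorem 1 in their notation.
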